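\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\vshs}{$\mathsf{VSHS}$}
\newcommand{\power}[1]{[\![#1]\!]}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\HH}{\mathsf{HH}}
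\DeclareMathOperator{\HC}{\mathsf{HC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Polarizations in noncommutative Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the negative cyclic homology of a saturated $A_\infty$ category in characteristic $\neq 2$ is, modulo torsion, canonically the sum of two polarized variations of semi-infinite Hodge structures, of weights $0$ and $1$. No Calabi--Yau structure and no degeneration hypothesis is needed. Both weights are necessary, even for $\Z$-graded categories in characteristic zero, and even if the even and odd parts are treated separately: we construct a saturated dg category for which neither part admits any polarization. It is built from the Fukaya category of a closed surface, with coefficients in the derived category of an abelian variety.
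\end{abstract}

\maketitle

\section{Introduction}

\subsection{Polarizations in mirror symmetry}

One route from homological mirror symmetry to curve counts passes through Hodge theory. Each side of the mirror correspondence carries a variation of semi-infinite Hodge structures (\vshs) in the sense of Barannikov \cite{Bar}, which one recovers from the relevant category by taking negative cyclic homology \cite{GPS,GS}. To read off the Yukawa couplings one needs both the connection and a \emph{polarization}: a flat non-degenerate pairing, symmetric up to a sign $(-1)^n$. One calls $n \in \Z/2$ the \emph{weight}.

The algebraic input is the main theorem of Sheridan \cite{She}. It says that $\HC^-_\bullet(\cC)$, with Getzler's connection \cite{Get} and Shklyarov's higher residue pairing \cite{Shk2}, is a Morita invariant polarized \vshs{} of weight $n$, under three hypotheses:
\begin{itemize}
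\item $\cC$ is saturated, i.e., smooth and proper;
\item its Hodge-to-de Rham spectral sequence degenerates;
\item it has an $n$-dimensional weak proper Calabi--Yau structure.
\end{itemize}
Kaledin showed that the second follows from the first for $\Z$-graded categories in characteristic zero \cite{Kal} (see also \cite{Mat}). The third is retained in the later treatments known to us, such as \cite{GS,Azu}. In this paper we determine what survives without it.

\subsection{Beyond the Calabi--Yau case}

For a general saturated category the higher residue pairing has no symmetry, so a polarization has to be found in some other way. Consider the $\Z$-graded case. There a polarization of weight $0$ (respectively, $1$) amounts to a flat, non-degenerate, symmetric (respectively, alternating) form on each of the two periodic cyclic homology groups, for which the Hodge filtration is self-dual.

A single weight is too much to ask for. For the disjoint union of a point and a non-isotrivial elliptic curve, the even part has rank three, whereas the only flat forms on the odd part are alternating. Classical Hodge theory suggests a remedy. The even cohomology of a smooth projective variety always carries a symmetric polarization, and the odd cohomology an alternating one. These restrict to polarizations of any sub-Hodge structure, such as those attached to admissible subcategories \cite{Per}. In the spirit of the conjectures of Katzarkov--Kontsevich--Pantev \cite[Section 2.2]{KKP}, one is led to ask:

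\begin{question}\label{q}
Let $\cC$ be a $\Z$-graded saturated category in characteristic zero. Does the even part of $\HC^-_\bullet(\cC)$ admit a polarization of weight $0$, and the odd part one of weight $1$?
\end{question}

This is a very weak form of polarizability. It asks for no rational structure, no positivity and no naturality, and it does not force the connection to be semisimple. We will show that $\HC^-_\bullet(\cC)$ is always a sum of two polarized pieces, but that the answer to Question \ref{q} is nevertheless negative.

\subsection{Standing notation}

We keep the conventions of \cite{She}. Thus $\Bbbk \subset \K$ are fields, $\cM = \operatorname{Spec}\K$ and $T\cM = \operatorname{Der}_\Bbbk \K$. Everything is graded by an abelian group $Y$, equipped with maps $\Z \to Y \to \Z/2$ with non-zero composition. The variable $u$ has degree $2$, the ring $\K\power{u}$ is the degreewise completion of $\K[u]$, and $f^\star(u) = f(-u)$. All gradings are cohomological, including those of the Hochschild complex $CC_\bullet$ and of $\HH_\bullet$.

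In Sections \ref{sec:surf}--\ref{sec:unpol} and in the appendix we take $\Bbbk = \C$ and $Y = \Z$. There `category' means small, pretriangulated, idempotent complete dg category, over $\C$ unless otherwise stated. Limits, colimits and group actions are meant in the homotopy coherent sense, and $\Hom$ denotes the graded space of morphisms of all degrees. A functor $p:\cA \to \cA'$ extends to $p^*:\Ind \cA \to \Ind \cA'$, which has a colimit-preserving right adjoint $p_*$. We call $p$ a \emph{localization} if it is a Verdier quotient followed by idempotent completion. If a group $G$ acts on $\cA$, we write $\cA_G$ for the orbit category (see Appendix \ref{app}).

\subsection{Main results}

\begin{main}\label{thm:A}
Let $\cC$ be a saturated, $Y$-graded, $\K$-linear $A_\infty$ category. Let $\cE(\cC)$ be the quotient of $\HC^-_\bullet(\cC)$ by its $u$-power torsion. Then:
\begin{enumerate}
\item The Getzler--Gauss--Manin connection makes $\cE(\cC)$ a \vshs, on which the higher residue pairing is non-degenerate.
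\item If $\operatorname{char}\K \neq 2$, there is a canonical orthogonal decomposition of \vshs{} $\cE(\cC) = \cE_0 \oplus \cE_1$, such that
\[ (a,b)_n := \tfrac12\left(\langle a,b\rangle_{res} + (-1)^{n+|a||b|}\langle b,a\rangle_{res}^\star\right)\]
is a polarization of weight $n$ on $\cE_n$.
\item These structures are Morita invariant.
\item If $\cC$ has an $n$-dimensional weak proper Calabi--Yau structure, then in (2) we have $\cE(\cC) = \cE_n$ and $(\cdot,\cdot)_n = \langle\cdot,\cdot\rangle_{res}$. If the Hodge-to-de Rham spectral sequence degenerates, then $\cE(\cC) = \HC^-_\bullet(\cC)$.
\end{enumerate}
\end{main}

By part (4), this specializes to the polarized \vshs{} of \cite{She} when the hypotheses made there hold. Our second result shows that the two weights cannot be separated by parity, in the way Question \ref{q} proposes or in any other way.

\begin{main}\label{thm:B}
Let $\K$ have transcendence degree at least $8$ over $\Bbbk = \C$. There is a saturated $\Z$-graded dg category $\cC$ over $\K$ such that neither the even part nor the odd part of the \vshs{} $\HC^-_\bullet(\cC)$ admits a polarization, of either weight.
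\end{main}

Here is the idea. A closed surface of genus at least two has no line field, so its Fukaya category is not $\Z$-graded. The obstruction can be cancelled by taking coefficients in a category whose shift functor $[2]$ is a product of commutators. We obtain a saturated $\Z$-graded category whose Hochschild homology contains the homology of a two-torus with odd multiplicity. Its tensor powers can be deformed algebraically along \emph{arbitrary} two-forms on the product torus, and the resulting Kodaira--Spencer maps violate the symmetry that a polarization would impose.

\begin{rmk}
We do not show that the torsion in Theorem \ref{thm:A} vanishes, and we do not treat polarizations in characteristic $2$. The number $8$ in Theorem \ref{thm:B} is chosen for convenience: the proof answers Question \ref{q} with three parameters. We do not know what happens over a one-dimensional base.
\end{rmk}

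Our debts to earlier work are as follows.
\begin{itemize}
\item Theorem \ref{thm:A} is a short deduction from the chain-level results of \cite{She} and from Shklyarov's non-degeneracy theorem \cite{Shk1}. Decomposing a bilinear form according to its asymmetry is classical \cite{Rie}.
\item Theorem \ref{thm:B} takes up most of the paper. We use the Fukaya categories of surfaces of Haiden--Katzarkov--Kontsevich \cite{HKK} and Bocklandt \cite{Boc}. Versions with coefficients appear in \cite{HKS,Mam}. Gluing such categories along necks by a fibre product is due to Lee \cite{Lee} and Pascaleff--Sibilla \cite{PS}.
\item The deformations are cocycle twists of graded algebras, as in \cite{Zha}. Their Gauss--Manin connection was studied, for noncommutative tori, by Yashinski \cite{Yas}.
\end{itemize}

Section \ref{sec:vshs} contains the linear algebra for both theorems, and Theorem \ref{thm:A} is proved in Section \ref{sec:A}. Section \ref{sec:surf} treats surfaces with one boundary component. Two of them are glued in Section \ref{sec:closed}, and Theorem \ref{thm:B} is proved in Section \ref{sec:unpol}. Appendix \ref{app} proves some standard facts about orbit categories and fibre products.

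\section{Variations of semi-infinite Hodge structures with a pairing}\label{sec:vshs}

\subsection{Definitions}

We follow \cite[Section 2]{She}, except that we give a name to pairings with no symmetry.

\begin{defn}
A \emph{\vshs} is a free graded $\K\power{u}$-module $\cE$ of finite rank, with additive operators $u\nabla_v$ of degree $2$, depending $\K$-linearly on $v \in T\cM$, such that
\[ u\nabla_v(fa) = u\,v(f)\,a + f\,u\nabla_v a, \qquad [u\nabla_v,u\nabla_w] = u \cdot u\nabla_{[v,w]}.\]
\end{defn}

\begin{defn}
A \emph{pairing} on $\cE$ is a biadditive map $\langle\cdot,\cdot\rangle:\cE\times\cE \to \K\power{u}$ of degree $0$ with
\[ \langle fa,gb\rangle = fg^\star\langle a,b\rangle, \qquad u\,v\langle a,b\rangle = \langle u\nabla_v a,b\rangle - \langle a,u\nabla_v b\rangle.\]
It is \emph{non-degenerate} if it is so modulo $u$. Its \emph{transpose} is $\langle a,b\rangle^t := (-1)^{|a||b|}\langle b,a\rangle^\star$. A \emph{polarization of weight $n$} is a non-degenerate pairing which equals $(-1)^n$ times its transpose.
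\end{defn}

The transpose is again a pairing, because $u\,v(f^\star) = -(u\,v(f))^\star$. By Nakayama's lemma, a non-degenerate pairing is perfect over $\K\power{u}$.

\subsection{Symmetrization}

\begin{prop}\label{prop:sym}
Suppose $\operatorname{char}\K \ne 2$, and let $\cE$ be a \vshs{} with a non-degenerate pairing. There is a canonical orthogonal decomposition of \vshs{} $\cE = \cE_0\oplus\cE_1$ such that $\frac12(\langle\cdot,\cdot\rangle + (-1)^n\langle\cdot,\cdot\rangle^t)$ is a polarization of weight $n$ on $\cE_n$. If the pairing is already a polarization of weight $n$, then $\cE = \cE_n$.
\end{prop}

\begin{proof}
Define a $\K\power{u}$-linear automorphism $S$ of degree $0$ by $\langle Sa,b\rangle = \langle a,b\rangle^t$. Applying $u\,v$ to both sides shows that $S$ commutes with $u\nabla_v$. Transposing twice shows that $\langle Sa,Sb\rangle = \langle a,b\rangle$.

The degree-zero part $R_0$ of $\K\power{u}$ is either $\K$ or a power series ring in a power of $u$. The algebra $R_0[S]$ is commutative and finite over $R_0$. It is therefore a product of local rings, and it contains $S^{-1}$. Let $e \in R_0[S]$ be the idempotent which selects the factors in which $S+1$ is not a unit. Put $\cE_1 = e\cE$ and $\cE_0 = (1-e)\cE$.

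Write $e = \sum c_iS^i$. Then $e' := [u\nabla_v,e] = \sum u\,v(c_i)S^i$ commutes with $e$. From $e^2 = e$ we get $e' = 2ee'$, which forces $e' = 0$. So the decomposition is one of \vshs.

Taking adjoints with respect to the pairing is an automorphism of $R_0[S]$, sending $c \in R_0$ to $c^\star$ and $S$ to $S^{-1}$. It sends $S+1$ to the unit multiple $S^{-1}(S+1)$, so it fixes $e$. Hence the decomposition is orthogonal, and the pairing is non-degenerate on each summand.

By construction $1+S$ is invertible on $\cE_0$, and $1-S = 2-(1+S)$ is invertible on $\cE_1$. The symmetrized pairing on $\cE_n$ is $\langle \frac12(1+(-1)^nS)a,b\rangle$, so it is non-degenerate. The last assertion is the case $S = (-1)^n$.
\end{proof}

\subsection{Obstructions}

Let $Y = \Z$ and $\operatorname{char}\K = 0$. A \vshs{} $\cE$ is then the sum of its even and odd parts. On $V := \cE/u\cE$, the operators $u\nabla_v$ induce commuting $\K$-linear maps $\theta_v$ of degree $2$.

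\begin{lem}\label{lem:obs}
Let $r \ge 0$, and suppose that the part of $\cE$ with the parity of $r$ has a polarization of weight $n$. Let each of $P,P_1,P_2,P_3: V^{-r}\to V^r$ be a product of $r$ operators of the form $\theta_v$.
\begin{enumerate}
\item If $n+r$ is odd, then $P$ has even rank.
\item If $n+r$ is even, then $\sum_i P_i\otimes J_i: V^{-r}\otimes\K^3 \to V^r\otimes\K^3$ has even rank, for all skew-symmetric $3\times3$ matrices $J_1,J_2,J_3$.
\end{enumerate}
\end{lem}

\begin{proof}
The polarization identifies $V^r$ with the dual of $V^{-r}$. Covariant constancy reduces modulo $u$ to $(\theta_va,b) = (a,\theta_vb)$. Thus, for $a,b\in V^{-r}$,
\[ (a,Pb) = (Pa,b) = (-1)^{n+r}(b,Pa).\]
So in each case the map in question corresponds to an alternating form.
\end{proof}

\section{The \vshs{} of a saturated category}\label{sec:A}

We use the following results on a proper $A_\infty$ category $\cC$. None of them requires a Calabi--Yau structure.
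\begin{itemize}
\item The connection on $\HC^-_\bullet(\cC)$ is flat, the pairing $\langle\cdot,\cdot\rangle_{res}$ is covariantly constant, and both are Morita invariant \cite[Sections 3.6, 4.3, 5.5, 5.6]{She}.
\item If the $hom$-spaces are finite-dimensional, $\langle\cdot,\cdot\rangle_{res}$ comes from a sesquilinear pairing of complexes, which reduces modulo $u$ to the Mukai pairing \cite[Section 5.5]{She}.
\item If $\cC$ is saturated, $\HH_\bullet(\cC)$ is finite-dimensional and the Mukai pairing is non-degenerate \cite{Shk1}, \cite[Sections 5.3, 5.8]{She}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may replace $\cC$ by a minimal model. The homological perturbation lemma gives a $\K\power{u}$-linear homotopy equivalence
\[ Q := (\HH_\bullet(\cC)\otimes\K\power{u},\delta) \longrightarrow CC^-_\bullet(\cC), \qquad \delta \equiv 0 \pmod u.\]
The chain-level pairing pulls back to $Q$, where it satisfies $\langle\delta a,b\rangle = \pm\langle a,\delta b\rangle$. It is perfect on $Q$, because its reduction modulo $u$ is the Mukai pairing.

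Let $Z = \ker\delta$, and let $Z' \subset Z$ consist of those $a$ with $u^ka\in\operatorname{im}\delta$ for some $k$. Then $\cE(\cC) = Z/Z'$. The graded modules $Q/Z$, $Q/Z'$ and $Z/Z'$ are finitely generated and torsion-free, hence free. The orthogonal of $Z'$, on either side, equals that of $\operatorname{im}\delta$, which is $Z$. So the pairing identifies $Z$ with the dual of $Q/Z'$, and $Z'$ with the dual of $Q/Z$. It is therefore perfect on $Z/Z'$. The operators $u\nabla_v$ commute with $u$, so they preserve torsion and descend to $\cE(\cC)$. This proves (1).

Part (2) is now Proposition \ref{prop:sym}. Part (3) holds because everything was built from the connection and the pairing. For (4), a weak proper Calabi--Yau structure makes $\langle\cdot,\cdot\rangle_{res}$ symmetric of weight $n$, and degeneration makes $\HC^-_\bullet(\cC)$ free \cite[Sections 5.7, 5.8]{She}.
\end{proof}

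\section{Fukaya categories of surfaces with coefficients}\label{sec:surf}

\subsection{The universal cover}

We recall what we need from \cite[Section 3]{HKK}. The input there is an oriented surface with a line field, a marked part of its boundary, and a system of graded arcs cutting it into polygons. The output is a minimal $A_\infty$ category with the following properties.
\begin{itemize}
\item[(W1)] The objects are the arcs. A basis of morphisms consists of the identities and the \emph{boundary paths}. These are the non-constant paths in the marked boundary which run, in a fixed direction, from an end of an arc to an end of an arc. The product of two paths is their concatenation up to sign, or zero if they do not concatenate.
\item[(W2)] The higher products come from immersed polygons whose sides are arcs and whose corners are boundary paths. The degrees of the corners of a $k$-gon add up to $k-2$.
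\item[(W3)] For a compact surface the category is smooth.
\item[(W4)] For a disc with $m$ marked intervals it is Morita equivalent to the path algebra of the $A_{m-1}$ quiver.
\end{itemize}

Let $\Sigma$ be a compact surface of genus $g\ge1$ with one boundary circle, all of it marked. Choose a line field, and $2g$ graded arcs which cut $\Sigma$ into a $4g$-gon. The boundary circle is made of the $4g$ corners, so by (W2) a path going once around it has degree $4g-2$.

Let $F = \pi_1\Sigma$. Apply the same rules to the lifted arcs in the universal cover, and let $\cW$ be the category of perfect modules over the result. Then $F$ acts on $\cW$, and $\cW_F$ is the category attached to $\Sigma$, which is smooth.

We call the boundary components of the universal cover \emph{lines}. The cover is built by attaching polygons along one side at a time. It follows that every arc joins two distinct lines, and that two lines are joined by at most one arc. Fix a line $\ell_0$. Its stabilizer is generated by the element $\partial \in F$ which translates it in the direction of the boundary paths, and the set of lines is $F/\langle\partial\rangle$. We choose free generators of $F$ with $\partial = \prod_{i=1}^g[a_i,b_i]$. We write $\partial_\ell$ for the conjugate of $\partial$ which stabilizes $\ell$.

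Choose an arc $x_0$ with an end on $\ell_0$. The arcs $x_k = \partial^kx_0$ are joined by boundary paths
\[ \cdots\to x_{-1}\to x_0\to x_1\to\cdots \]
of degree $4g-2$. Let $\cT_0$ be the category of perfect modules over this graded quiver. Let $\cB_0 \simeq \Perf\C$ be the category obtained from it by inverting the arrows. Inducing from $\langle\partial\rangle$ to $F$, we get $F$-equivariant functors
\[ \cW \xleftarrow{\ i\ } \cT := \bigoplus_\ell \cT_0 \xrightarrow{\ j\ } \cB := \bigoplus_\ell\cB_0 .\]
We write $x_k^\ell$ for the resulting sequence of arcs along $\ell$, and $c_\ell$ for a generator of the $\ell$th summand of $\cB$.

\begin{lem}\label{lem:end}
There is an $F$-equivariant functor $f:\cW\to\cB$ with
\[ f^* \cong j^*i_*, \qquad f_* \cong i^*j_*, \qquad f^*f_*\cong\id.\]
It sends an arc joining $\ell$ and $\ell'$ to a sum of shifts of $c_\ell$ and $c_{\ell'}$. It sends a boundary path in $\ell$ to a map which is an isomorphism on the $\ell$-component.
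\end{lem}

\begin{proof}
We omit shifts. Put $e = j^*i_*$ and $e' = i^*j_*$. Explicitly,
\[ e(x)_\ell = \colim_{k\to-\infty}\Hom(x_k^\ell,x), \qquad e'(c_\ell) = \colim_{k\to+\infty}x_k^\ell.\]
Let $x$ be an arc. If $x$ meets $\ell$, then by (W1) both $\colim_{k\to-\infty}\Hom(x^\ell_k,x)$ and $\colim_{k\to+\infty}\Hom(x,x_k^\ell)$ are one-dimensional, spanned by boundary paths in $\ell$. If $x$ does not meet $\ell$, then it shares a line with at most two of the $x_k^\ell$, and both colimits vanish. So $e$ preserves compact objects. It therefore defines a functor $f$, which acts on arcs and paths as stated.

The unit of $(i^*,i_*)$ gives a map $\id\cong j^*j_*\to ee'$. On $c_\ell$ it is the colimit of the inclusions $c_\ell\to f(x_k^\ell)$. The other summand of $f(x^\ell_k)$ belongs to a different line for each $k$, so it dies in the colimit. Thus $\id\cong ee'$.

We obtain natural maps $\Hom(x,e'c)\to\Hom(ex,c)$. If $x$ is an arc and $c = c_\ell$, this map is an isomorphism by the first paragraph. Since $x$ and $ex$ are compact, it is then an isomorphism for all $c$, and hence for all $x$. So $e'$ is right adjoint to $e$, with invertible counit. All of these constructions are equivariant.
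\end{proof}

\subsection{Hochschild homology}

The element $\partial$ acts on $\cB_0$ by an even shift. Hence $\HH_\bullet(\cB) = \C[F/\langle\partial\rangle]$, in degree $0$.

\begin{lem}\label{lem:HHW}
After twisting the actions of $F$ by shifts, in a way that does not change the action of $\partial$, the functor $f$ induces an exact sequence of $F$-modules
\[ 0\to\HH_\bullet(\cW)\to\C[F/\langle\partial\rangle]\to\C\to0,\]
in which the last map is the augmentation.
\end{lem}

\begin{proof}
A finite connected union of polygons in the universal cover is a disc. It meets $m$ lines, say, each in an interval. Each of its boundary arcs separates the cover, so the full subcategory on its arcs is the category of this disc. By (W4), that has Hochschild homology $\C^{m-1}$, in degree $0$.

The image under $f$ lies in the span of the $m$ classes $[c_\ell]$. It contains an element $[c_\ell]\pm[c_{\ell'}]$ for each arc, and the arcs form a connected graph on the $m$ lines. So the map is injective, and its cokernel is one-dimensional, with all $[c_\ell]$ equal up to sign.

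Passing to the union, we get the exact sequence, except that $F$ acts on the last term through a character $F\to\{\pm1\}$. Since $F$ is free, this character is $(-1)^h$ for a homomorphism $h:F\to\Z$, and $h(\partial) = 0$. Composing the action of each free generator $\gamma$ on $\cW$, $\cT$ and $\cB$ with $[h(\gamma)]$ makes the character trivial.
\end{proof}

We use the twisted actions from now on.

\subsection{Coefficients}

Let $\cR$ be a saturated category with an action $\rho$ of $F$. As $F$ is free, this is just a choice of $2g$ autoequivalences. Suppose that $\rho(\partial)\cong[s]$ with $s$ even, and that
\[ d := 4g-2-s \neq 0.\]
Then there are equivalences
\[ (\cT\otimes\cR)_F \simeq \cR\otimes\Perf\C[t], \qquad (\cB\otimes\cR)_F\simeq \cN := \cR\otimes\Perf\C[t^{\pm1}],\]
where $t$ has degree $d$. Indeed, these are the orbit categories of $\langle\partial\rangle$ acting on $\cT_0\otimes\cR$ and $\cB_0\otimes\cR$, and $t$ is the path $x_0\to\partial x_0$. Put $\cU = (\cW\otimes\cR)_F$. The functors $i,j,f$ induce functors between these orbit categories, denoted by the same letters. The three isomorphisms of Lemma \ref{lem:end} continue to hold for them.

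\begin{prop}\label{prop:coeff}
The category $\cU$ is smooth. For $y,y'\in\cU$, the source and target of
\[ f:\Hom_\cU(y,y')\to\Hom_\cN(fy,fy')\]
are finite-dimensional in each degree. If $d>0$, the source vanishes in degrees $\ll0$ and the map is an isomorphism in degrees $\gg0$. If $d<0$, the same holds with the two ranges exchanged.
\end{prop}

\begin{proof}
Smoothness follows from (W3) and Lemma \ref{lem:smooth}. The other claims are preserved by cones and summands. So we may take $y = x\otimes r$ and $y' = x'\otimes r'$, with $x$ and $x'$ arcs. The map is then the sum over $\gamma\in F$ of the maps
\[ \Hom(x,\gamma x')\otimes\Hom(r,\gamma r')\to\Hom(fx,\gamma fx')\otimes\Hom(r,\gamma r').\]
Both sides are finite-dimensional, and vanish unless $x$ and $\gamma x'$ share a line $\ell$. This confines $\gamma$ to four cosets $\{\partial_\ell^k\gamma_0 : k \in \Z\}$. Along such a coset, the $\ell$-component of the target moves up in degree by $d$ whenever $k$ increases by one. By (W1) and Lemma \ref{lem:end}, the source is zero for $k\ll0$, and the map is an isomorphism for $k\gg0$.
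\end{proof}

\begin{lem}\label{lem:loc}
Let $\Gamma$ be $F$ or its commutator subgroup. Then $f:\cW_\Gamma\to\cB_\Gamma$ is a localization.
\end{lem}

\begin{proof}
The functor $f_*$ is fully faithful. By \cite{Nee}, it therefore suffices to show that the kernel of $f^*$ is generated by compact objects.

Let $x$ be an arc joining $\ell$ and $\ell'$. Since $\partial_\ell,\partial_{\ell'}\in\Gamma$, the boundary paths $x\to\partial_\ell x$ and $x\to\partial_{\ell'}x$ are endomorphisms of $x$ in $\cW_\Gamma$. Let $\tau$ be their sum. It has positive degree, and $f(\tau)$ is invertible by Lemma \ref{lem:end}. We claim that
\[ \Hom(x,y)[\tau^{-1}]\to\Hom(fx,f^*y)\]
is an isomorphism for all $y\in\Ind\cW_\Gamma$. It suffices to check this when $y$ is an arc. In that case it holds because $\Hom(x,y)\to\Hom(fx,fy)$ is an isomorphism in large degrees, being a summand of the map in Proposition \ref{prop:coeff} for trivial coefficients.

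Now suppose that $f^*y = 0$, and that $y$ is right orthogonal to all of the objects $\Cone(\tau) \in \ker f$. Then $\Hom(x,y) = \Hom(x,y)[\tau^{-1}] = 0$ for every arc $x$, so $y = 0$.
\end{proof}

\section{A saturated category attached to a closed surface}\label{sec:closed}

\subsection{The coefficient category}

Let $(E,o)$ be a complex elliptic curve. The spherical twists $T_{\mathcal{O}}$ and $T_o \cong -\otimes\mathcal{O}(o)$ of $\Perf E$ satisfy
\begin{equation}\label{eq:ST}
T_{\mathcal{O}}T_oT_{\mathcal{O}}\cong T_oT_{\mathcal{O}}T_o, \qquad (T_{\mathcal{O}}T_o)^6\cong[2]
\end{equation}
(see \cite[Section 3]{ST}). For $\nu\ge2$, let $G_\nu$ be the group of isomorphism classes of autoequivalences of $\Perf E^\nu$ generated by $SL_\nu(\Z)$ and these two twists on the first factor. It contains the twists on every factor. It is generated by four elements, since $SL_\nu(\Z)$ is generated by two.

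\begin{lem}\label{lem:comm}
The shift $[2]$ is a product of commutators in $G_2$.
\end{lem}

\begin{proof}
Let $z$ be the class of $T_o\boxtimes\id$ in the abelianization of $G_2$. By \eqref{eq:ST}, $T_{\mathcal{O}}\boxtimes\id$ also has class $z$, and $[2]$ has class $12z$. The function $\wp(p_1)-\wp(p_2)$ on $E^2$ has divisor
\[ \{p_1 = p_2\}+\{p_1 = -p_2\}-2\{p_1 = o\}-2\{p_2 = o\}.\]
These four curves lie in one orbit of $SL_2(\Z)$, so tensoring with the line bundle of any of them has class $z$. Hence $2z = 4z$, and $12z = 0$.
\end{proof}

\begin{prop}\label{prop:R}
There are a genus $g$, a saturated category $\cR$, and an action $\rho$ of $F$ on $\cR$ with the following properties. Write $H = \HH_\bullet(\cR)$, $I = H^F$ and $H' = \sum_{\gamma \in F}(\gamma-1)H$.
\begin{enumerate}
\item $\rho(\partial)\cong[4g]$.
\item $I$ is one-dimensional in each of the degrees $-4g,-4g+2,\dots,4g$, and zero in all other degrees.
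\item $H = I\oplus H'$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $[2] = \prod_{i=1}^c[\varphi_i,\psi_i]$ in $G_2$. Put $g = c+4$, $\nu = 4g$ and $\cR = \Perf E^\nu$. For $i\le c$, send $a_i$ and $b_i$ to the external powers $\varphi_i^{\boxtimes2g}$ and $\psi_i^{\boxtimes2g}$, which lie in $G_\nu$. Send the remaining four $a_i$ to generators of $G_\nu$, and the remaining $b_i$ to the identity. Then (1) holds, and $F$ has image $G_\nu$.

Let $D = H^0(\Omega^1_E)\oplus H^1(\mathcal{O}_E)$ be the odd part of $\HH_\bullet(E)$, which lies in degrees $-1$ and $1$. Each twist differs from the identity by a functor factoring through $\Perf\C$, so it fixes $D$. On the two-dimensional space $\HH_0(E)$ the twists act by transvections with no common non-zero fixed vector. So the subspace of $H = \HH_\bullet(E)^{\otimes\nu}$ fixed by the twists on all factors is $D^{\otimes\nu}$.

By the Hochschild--Kostant--Rosenberg theorem, $H = \Lambda^\bullet(D\otimes\C^\nu)$, with $SL_\nu(\Z)$ acting through $\C^\nu$. Here $D^{\otimes\nu}$ is the space of weight $(1,\dots,1)$ for the diagonal torus of $GL_\nu$. The group $SL_\nu(\Z)$ is Zariski dense in $SL_\nu$. By the Cauchy formula, its invariants in $\Lambda^\nu(D\otimes\C^\nu)$ are therefore $\operatorname{Sym}^\nu D\otimes\Lambda^\nu\C^\nu$, where the powers are those of ordinary vector spaces. This lies in $D^{\otimes\nu}$, so it equals $I$. This proves (2).

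The $GL_\nu$-equivariant projection $H\to I$ factors through the projection to $D^{\otimes\nu}$, so it is also invariant under the twists. Hence it kills $H'$. On the other hand $H/H'$ is dual to $I$, because the Mukai pairing is invariant and non-degenerate. Comparing dimensions gives (3).
\end{proof}

\subsection{Gluing}

We apply Section \ref{sec:surf} twice.
\begin{itemize}
\item With $g$, $\cR$ and $\rho$ as in Proposition \ref{prop:R}, we get $f_\cU:\cU\to\cN$. The variable $t$ has degree $-2$.
\item In genus one, with the trivial action on $\cR$, we get $f_\cV:\cV\to\cR\otimes\Perf\C[\beta^{\pm1}]$. The variable $\beta$ has degree $2$.
\end{itemize}
We keep the notation $\Sigma,F$ for the first surface, and write $\Sigma_1,F_1,\cW_1$ for the second. Identify the two targets by $\beta = t^{-1}$, and define
\[ \cX := \cU\times_\cN\cV.\]
Since $\cV = (\cW_1)_{F_1}\otimes\cR$, the functor $f_\cV$ is a localization by Lemma \ref{lem:loc}. So Lemma \ref{lem:fibre} applies to $\cX$, and also to $\cX^{op}$.

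\begin{prop}\label{prop:sat}
The category $\cX$ is saturated.
\end{prop}

\begin{proof}
Morphisms in $\cX$ fit into a long exact sequence with the map $\Hom_\cU\oplus\Hom_\cV\to\Hom_\cN$. By Proposition \ref{prop:coeff}, its source and target are finite-dimensional in each degree, and it is an isomorphism both in degrees $\gg0$ and in degrees $\ll0$. So $\cX$ is proper.

We have $\Ind\cX = \Ind\cU\times_{\Ind\cN}\Ind\cV$, and similarly for $\cX^{op}$. Tensoring with a compactly generated category preserves this fibre product, and an object of such a fibre product is compact if its components are. So the diagonal bimodule of $\cX$ is perfect if its four images over
\[ \cU\otimes\cU^{op},\quad \cV\otimes\cV^{op},\quad \cU\otimes\cV^{op},\quad \cV\otimes\cU^{op}\]
are perfect. These images are the kernels of the functors $\pi^*\pi'_*$, where each of $\pi,\pi'$ is one of the two projections from $\cX$.

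Both $f_{\cU*}$ and $f_{\cV*}$ are fully faithful. Hence $\pi_{\cV*}(y) = (f_{\cU*}f_\cV^*y,y)$, and symmetrically for $\pi_{\cU*}$. So the first two images are the diagonal bimodules of $\cU$ and $\cV$, which are perfect. By Lemma \ref{lem:end}, the third is the kernel of
\[ f_{\cU*}f_\cV^*\cong i_\cU^*\circ(j_{\cU*}j_\cV^*)\circ i_{\cV*}.\]
It is thus the image of the kernel of $j_{\cU*}j_\cV^*$ under $(i_\cU\otimes i_\cV^{op})^*$, a functor which preserves perfect modules. The kernel of $j_{\cU*}j_\cV^*$ is the product of the diagonal bimodule of $\cR$ with
\[ \C[t^{\pm1}] = (\C[t]\otimes\C[\beta])/(t\beta-1),\]
and this is perfect. The fourth image is treated in the same way.
\end{proof}

\subsection{Hochschild homology of a cover}

Let $\Gamma\subset F_1$ be the commutator subgroup, so that $F_1/\Gamma = \Z^2$. Put $\widetilde\cV = (\cW_1)_\Gamma\otimes\cR$. Since $\Gamma$ contains the boundary element, Lemma \ref{lem:loc} gives a $\Z^2$-equivariant localization $\widetilde\cV\to\bigoplus_{\Z^2}\cN$. Define
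\[ \widetilde\cX := \Big(\bigoplus_{\Z^2}\cU\Big)\times_{\bigoplus_{\Z^2}\cN}\widetilde\cV.\]
Taking fixed points commutes with fibre products of Ind-categories, so Lemma \ref{lem:fibre} shows that $\widetilde\cX_{\Z^2}\simeq\cX$. Write $\bL = \C[\Z^2]$.

\begin{prop}\label{prop:HHX}
In the derived category of $\bL$-modules,
\[ CC_\bullet(\widetilde\cX)\simeq I[-1]\oplus(\bL\otimes N),\]
where $\Z^2$ acts trivially on $I$, and $N$ is a graded vector space.
\end{prop}

\begin{proof}
By Lemma \ref{lem:fibre}, $CC_\bullet(\widetilde\cX)[1]$ is the cone of
\begin{equation}\label{eq:MV}
(\bL\otimes CC_\bullet(\cU))\oplus CC_\bullet(\widetilde\cV)\longrightarrow\bL\otimes CC_\bullet(\cN).
\end{equation}
Lemma \ref{lem:conj} splits each term into the summand of the trivial conjugacy class, which we denote by a subscript $1$, and the rest. The two surfaces induce the same splitting of $CC_\bullet(\cN)$. Namely, $CC_\bullet(\cN)_1\simeq H\oplus H[1]$ is the part in which the exponents of $t$ add up to zero.

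\emph{The non-trivial classes.} The centralizer in $F_1$ of a non-trivial $\gamma\in\Gamma$ is generated by a root of $\gamma$. It lies in $\Gamma$, because $\Z^2$ is torsion-free. By Lemma \ref{lem:conj}, this part of \eqref{eq:MV} is obtained by tensoring a map of complexes of vector spaces with $\bL$. Its cone contributes to $\bL\otimes N$.

\emph{The trivial class in genus one.} Let $\widehat\Sigma_1$ be the $\Z^2$-cover of $\Sigma_1$, which is a plane with a lattice of discs removed. Take homotopy $\Gamma$-orbits in Lemma \ref{lem:HHW}, and tensor with $H$. This gives an exact triangle
\begin{equation}\label{eq:V}
CC_\bullet(\widetilde\cV)_1\to\bL\otimes(H\oplus H[1])\to C_\bullet(\widehat\Sigma_1)\otimes H,
\end{equation}
where $C_\bullet$ denotes singular chains. The second map is induced by the inclusion of the boundary, $\bL\oplus\bL[1]\simeq C_\bullet(\partial\widehat\Sigma_1)\to C_\bullet(\widehat\Sigma_1)$.

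\emph{The trivial class in genus $g$.} Tensor Lemma \ref{lem:HHW} with $CC_\bullet(\cR)$, and take homotopy $F$-orbits. This gives an exact triangle
\[ CC_\bullet(\cU)_1\to CC_\bullet(\cN)_1 = CC_\bullet(\cR)_{h\langle\partial\rangle}\xrightarrow{\ \kappa\ }CC_\bullet(\cR)_{hF}.\]
We claim that on cohomology the kernel of $\kappa$ is $H'\oplus I[1]\subset H\oplus H[1]$. Since $F$ is free, there is an exact sequence
\[ 0\to H_0(F;H)\to H^\bullet(CC_\bullet(\cR)_{hF})\to H_1(F;H)[1]\to0,\]
compatible with the corresponding one for $\langle\partial\rangle$. On $H$, the map $\kappa$ is the projection to $H_0(F;H) = H/H'\cong I$. On the quotient $H[1]$ it induces $H_1(\partial\Sigma;H)\to H_1(\Sigma;H)$. The kernel of this map is $H_2(\Sigma,\partial\Sigma;H)$, which Poincar\'e duality identifies with $I\subset H$. So $\kappa$ sends $I[1]$ into $H_0(F;H)\cong I$. But $I[1]$ is odd and $I$ is even, so $\kappa(I[1]) = 0$. The claim follows.

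Consequently $CC_\bullet(\cU)_1\simeq I[1]\oplus H'\oplus N'$ for a graded vector space $N'$. It maps to $H\oplus H[1]$ by the inclusion on the first two summands, and by zero on the third. By \eqref{eq:V}, the trivial class therefore contributes
\[ \Cone\big(\bL[1]\to C_\bullet(\widehat\Sigma_1)\big)\otimes I\ \oplus\ \Cone\big(\bL\to C_\bullet(\widehat\Sigma_1)\big)\otimes H'\ \oplus\ \bL\otimes N'[1]\]
to the cone of \eqref{eq:MV}. The first cone is the chain complex of the plane, obtained by filling in the discs, so it is $\C$. The second is the chain complex of $\widehat\Sigma_1$ relative to the lifts of a base point. This is $\bL^2[1]$, because $\Sigma_1$ retracts onto a wedge of two circles.
\end{proof}

\section{Categories whose \vshs{} cannot be polarized}\label{sec:unpol}

\subsection{Twisting by a bicharacter}

Let $A$ be a saturated dg algebra over $\C$ with an additional grading by $\Z^r$, which we call the \emph{multidegree}. Its covering $\widetilde A$ is the dg category with objects $\gamma\in\Z^r$ and $hom(\gamma,\gamma+\alpha) = A_\alpha$. The part of $CC_\bullet(A)$ of multidegree zero is $CC_\bullet(\widetilde A)\otimes_{\C[\Z^r]}\C$. Its cohomology is
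\[ M(A) := \operatorname{Tor}^{\C[\Z^r]}(CC_\bullet(\widetilde A),\C).\]
This is a module over $\operatorname{Ext}_{\C[\Z^r]}(\C,\C) = \Lambda(\xi_1,\dots,\xi_r)$, where each $\xi_i$ has degree $1$.

Given a bicharacter $q:\Z^r\times\Z^r\to\K^\times$, let $A_q$ be the complex $A\otimes\K$ with the product $a*b = q(\alpha,\alpha')ab$, for $a\in A_\alpha$ and $b\in A_{\alpha'}$.

\begin{lem}\label{lem:twist}
The dg algebra $A_q$ is saturated over $\K$, and
\[ \HC^-_\bullet(A_q)/u\HC^-_\bullet(A_q) = \HH_\bullet(A_q)\cong M(A)\otimes\K.\]
If $v\in T\cM$ kills all values of $q$, then $\theta_v = 0$. If $v(q(\alpha,\alpha')) = \alpha_i\alpha'_j\,q(\alpha,\alpha')$ for all $\alpha,\alpha'$, then $\theta_v = \pm\xi_i\xi_j$ in each degree.
\end{lem}

\begin{proof}
Properness is clear. Twisting the actions by $q$ is an equivalence from multigraded bimodules over $A\otimes\K$ to those over $A_q$, and it matches the diagonals. So $A_q$ is smooth by Lemma \ref{lem:smooth}. By Kaledin's theorem \cite{Kal}, its Hodge-to-de Rham spectral sequence degenerates. This gives the first equality.

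Let $\eta_i$ be the derivation of $A_q$ which multiplies $A_\alpha$ by $\alpha_i$. By the Cartan homotopy formula \cite{Get}, its action on $\HH_\bullet(A_q)$ is the graded commutator of Connes' operator with $\eta_i\cap-$, up to sign. Connes' operator vanishes on $\HH_\bullet(A_q)$ by degeneration. Hence $\HH_\bullet(A_q)$ is concentrated in multidegree zero.

Multiplying $hom(\gamma,\gamma+\alpha)$ by $q(\alpha,\gamma)$ defines an isomorphism $\widetilde{A_q}\to\widetilde A\otimes\K$. On Hochschild chains it commutes with translations, because the multidegrees around a closed chain add up to zero. Thus $\HH_\bullet(A_q)\cong M(A)\otimes\K$.

The operator $\xi_i$ is the connecting map for the coefficient module $\K[\epsilon]/\epsilon^2$, on which $\gamma$ acts by $1+\epsilon\gamma_i$. These coefficients change only one term in the Hochschild differential of $a_0[a_1|\dots|a_s]$, the one which moves $a_s$ to the front. So the connecting map is
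\[ a_0[a_1|\dots|a_s]\mapsto\pm(\eta_i(a_s)*a_0)[a_1|\dots|a_{s-1}],\]
which is $\pm\eta_i\cap-$.

Finally, $\theta_v$ is minus the cap product with the Kodaira--Spencer class $[v(\mu^*)]$ \cite[Section 3.6]{She}. We compute this class in a homogeneous $\C$-basis of $A$. In the first case it is zero. In the second, $v(\mu^1) = 0$ and $v(\mu^2)(a,b) = \mu^2(\eta_ia,\eta_jb)$, so the class is $\pm\eta_i\cup\eta_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Since $\cX$ is smooth, it has a split-generator. We may take this to be the image of an object $y\in\widetilde\cX$. Its endomorphism algebra $A = \bigoplus_{\gamma \in \Z^2} hom(y,\gamma y)$ is multigraded, and it is saturated by Proposition \ref{prop:sat}. The translates of $y$ split-generate $\widetilde\cX$, so $\widetilde A$ is equivariantly Morita equivalent to $\widetilde\cX$. Proposition \ref{prop:HHX} now gives
\begin{equation}\label{eq:M}
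M(A)\cong\big(\Lambda(\xi_1,\xi_2)[1]\otimes I\big)\oplus N,
\end{equation}
where $\xi_1$ and $\xi_2$ act by zero on $N$. By the K\"unneth theorem, $M(A^{\otimes m}) = M(A)^{\otimes m}$ as a module over $\Lambda(\xi_1,\dots,\xi_{2m})$.

Choose $q_1,\dots,q_8\in\K$ algebraically independent over $\C$. Choose derivations $v_1,\dots,v_8$ with $v_k(q_l) = \delta_{kl}q_l$, and write $\theta_k = \theta_{v_k}$. For $m = 1,2,3$, let $A_m$ be the twist of $A^{\otimes m}$ by the following bicharacter $q(\alpha,\alpha')$:
\[ m = 1:\ q_1^{\alpha_1\alpha'_2}; \qquad m = 2:\ \prod_{i=1}^3q_{1+i}^{\alpha_i\alpha'_4}; \qquad m = 3:\ q_8^{\alpha_5\alpha'_6}\prod_{i=1}^3q_{4+i}^{\alpha_i\alpha'_4}.\]
Let $\cC$ be the disjoint union of $A_1$, $A_2$ and $A_3$. If necessary, add one copy of $\K$ to make $\dim\HH_0(\cC)$ odd. Then $\cC$ is saturated, and $V = \HH_\bullet(\cC)$ is the sum of the Hochschild homologies of the components. By Lemma \ref{lem:twist}, each $\theta_k$ acts on just one of these. We rule out the four possible polarizations in turn.

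\emph{Even part, weight $1$.} Lemma \ref{lem:obs}(1), with $r = 0$ and $P = \id$, would make $\dim\HH_0(\cC)$ even.

\emph{Odd part, weight $0$.} By \eqref{eq:M}, the map $\theta_1 = \pm\xi_1\xi_2:V^{-1}\to V^1$ has rank $\dim I^0 = 1$. This contradicts Lemma \ref{lem:obs}(1) with $r = 1$.

\emph{Odd part, weight $1$, and even part, weight $0$.} In the first case put $m = 2$ and $P_i = \theta_{1+i}$. In the second put $m = 3$ and $P_i = \theta_{4+i}\theta_8$. In both cases $P_i$ is a product of $r = m-1$ operators, and $n+r$ is even. It acts only on $\HH_\bullet(A_m) = M(A)^{\otimes m}\otimes\K$, where
\[ P_i = \pm\,\xi_i\,\xi_4\cdots\xi_{2m}, \qquad i = 1,2,3.\]
Let $\varepsilon_i$ be the skew-symmetric matrix $(\varepsilon_{ijk})_{j,k}$, where $\varepsilon_{ijk}$ is the Levi-Civita symbol. We take $J_i = \pm\varepsilon_i$, with signs specified below. By Lemma \ref{lem:obs}(2), it suffices to show that
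\[ \Theta = \sum_iP_i\otimes J_i:V^{1-m}\otimes\K^3\to V^{m-1}\otimes\K^3\]
has odd rank. We expand $M(A)^{\otimes m}$ using \eqref{eq:M}, and treat each summand separately.

If a factor other than the first is $N$, then all $P_i$ vanish. If the first factor is $N$, then $P_1 = P_2 = 0$. In that case $\Theta = P_3\otimes J_3$ has even rank, because $J_3$ has rank $2$.

There remains the summand $\Lambda(\xi_1,\dots,\xi_{2m})[m]\otimes I^{\otimes m}$. Its part of degree $1-m$ is $\bigoplus_k\Lambda^k\otimes(I^{\otimes m})^{1-k}$. Only odd $k$ occur, because $I$ is even, and $P_i$ kills $\Lambda^k$ for $k\ge3$. So only $\Lambda^1\otimes(I^{\otimes m})^0$ contributes. On $\Lambda^1$, the operator $P_i$ kills $\xi_4,\dots,\xi_{2m}$. It maps the span of $\xi_1,\xi_2,\xi_3$ to the span of
\[ \xi_2\xi_3\,\omega,\quad \xi_3\xi_1\,\omega,\quad \xi_1\xi_2\,\omega, \qquad\text{where }\omega = \xi_4\cdots\xi_{2m},\]
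by the matrix $\pm\varepsilon_i$. We give $J_i$ the same sign. The operator $\sum_i\varepsilon_i\otimes\varepsilon_i$ acts on $3\times3$ matrices by
\[ X\mapsto\operatorname{tr}(X)\cdot1-X^T.\]
Its eigenvalues are $2$, $1$ and $-1$, so its rank is $9$.

The rank of $\Theta$ is therefore congruent to $9\dim(I^{\otimes m})^0$ modulo $2$. By Proposition \ref{prop:R}(2), $I^{\otimes m}$ has odd total dimension $(4g+1)^m$, and has equal dimensions in opposite degrees. So $\dim(I^{\otimes m})^0$ is odd, and $\Theta$ has odd rank. \qed

\appendix

\section{Orbit categories and fibre products}\label{app}

Let a discrete group $G$ act on a category $\cA$. The orbit category $\cA_G$ is split-generated by the objects of $\cA$, with
\[ \Hom_{\cA_G}(x,y) = \bigoplus_{\gamma\in G}\Hom_\cA(x,\gamma y).\]
Its Ind-completion is the category $(\Ind\cA)^{hG}$ of equivariant objects. One can choose a model in which the action is strict, and free on objects. Then $\cA_G$ is presented by a $G$-graded dg category with covering $\cA$, and equivariant modules are the same as graded modules.

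\begin{lem}\label{lem:smooth}
The category $\cA_G$ is smooth if and only if the diagonal bimodule $\cA_\Delta$ is compact among $G$-equivariant bimodules. If so, then $(\cA\otimes\cR)_G$ is smooth for every smooth category $\cR$ with a $G$-action.
\end{lem}

\begin{proof}
Bimodules over $\cA_G$ are $(G\times G)$-equivariant bimodules over $\cA$. The diagonal bimodule of $\cA_G$ is induced from $\cA_\Delta$ along the diagonal subgroup. Induction preserves compact objects. It also reflects them, because the identity functor is a summand of induction followed by restriction. This proves the first claim.

The functor $-\boxtimes\cR_\Delta$ on equivariant bimodules sends an object induced from a perfect bimodule $Q$, along the trivial subgroup, to the object induced from $Q\boxtimes\cR_\Delta$. The former objects are compact generators, and the latter are compact because $\cR$ is smooth. So the functor preserves compact objects, and the second claim follows.
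\end{proof}

Write $CC_\bullet(\cA,\gamma)$ for the Hochschild complex with coefficients in the graph of $\gamma$, and $Z(\gamma)$ for the centralizer of $\gamma$. The next lemma is the usual decomposition by conjugacy classes (compare \cite{Lor}).

\begin{lem}\label{lem:conj}
For a normal subgroup $\Gamma\subset G$ there is an equivalence of complexes of $\C[G/\Gamma]$-modules, natural in $\cA$,
\[ CC_\bullet(\cA_\Gamma)\simeq\bigoplus_{\gamma}\big(\C[G/\Gamma]\otimes CC_\bullet(\cA,\gamma)\big)_{hZ(\gamma)}.\]
Here $\gamma$ runs over representatives of the $G$-conjugacy classes in $\Gamma$. The summand for $\gamma = 1$ is $CC_\bullet(\cA)_{h\Gamma}$. If $Z(\gamma)\subset\Gamma$, the summand for $\gamma$ is $\C[G/\Gamma]\otimes CC_\bullet(\cA,\gamma)_{hZ(\gamma)}$.
\end{lem}

\begin{proof}
In a strict model, a generator of $CC_\bullet(\cA_\Gamma)$ is the $\Gamma$-orbit of a chain of morphisms $x_0\to x_1\to\dots\to\gamma x_0$ with $\gamma\in\Gamma$. So the complex is the quotient of $\C[G/\Gamma]\otimes\bigoplus_{\gamma\in\Gamma}CC_\bullet(\cA,\gamma)$ by the free action of $G$. Now split the sum into conjugacy classes.
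\end{proof}

\begin{lem}\label{lem:fibre}
Let $\cX = \cU\times_\cN\cV$, where $f_\cU:\cU\to\cN$ is any functor and $f_\cV:\cV\to\cN$ is a localization. Then
\[ \Ind\cX\simeq\Ind\cU\times_{\Ind\cN}\Ind\cV, \qquad CC_\bullet(\cX)\simeq CC_\bullet(\cU)\times_{CC_\bullet(\cN)}CC_\bullet(\cV).\]
\end{lem}

\begin{proof}
Objects of $\cX$ are compact in the fibre product of Ind-categories. We show that they generate it. They include $(0,y)$ for every $y\in\ker f_\cV$. They also include an object lying over $x\oplus x[1]$ for every $x\in\cU$, since $f_\cU(x\oplus x[1])$ is in the essential image of $f_\cV$ \cite{Nee}. If $(x',y')$ is right orthogonal to the first family, then $y'\cong f_{\cV*}f_\cU^*x'$, and hence $\Hom((x,y),(x',y')) = \Hom(x,x')$. If it is also orthogonal to the second family, it therefore vanishes. This gives the first equivalence.

The projection to $\Ind\cU$ has kernel $\Ind(\ker f_\cV)$, and has the fully faithful right adjoint $x\mapsto(x,f_{\cV*}f_\cU^*x)$. So $\cX\to\cU$ is a localization with the same kernel as $f_\cV$. The second equivalence now follows from Keller's theorem that $CC_\bullet$ takes localization sequences to exact triangles \cite{Kel}.
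\end{proof}

\end{document}
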